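# A Characterization of Linear Correlated Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated equilibrium has several inequivalent extensions to games with private information or sequential moves. We single out one of them axiomatically. On extensive-form games, and on games with arbitrary strategy polytopes, linear correlated equilibrium is the only total, continuous, and convex-valued solution concept that is stable under lotteries over payoffs, ignores redundant strategies, and avoids dominated options. On Bayesian games, the finest solution concept with these properties is the intersection of communication equilibrium and agent-normal-form correlated equilibrium, and the coarsest is agent-normal-form correlated equilibrium. The finest one is the only one that treats identical types equally.

## 1 Introduction

In a normal-form game, a mediator recommends an action and each player decides whether to obey. When players have private information or move more than once, this story can be told in many ways. The mediator may disclose a whole plan or only the current move, and a player may or may not learn what she would have been told in other circumstances. Forges (1993) lists five legitimate definitions of correlated equilibrium for Bayesian games, and the list has grown since. Which of them properly extends the concept of Aumann (1974) has remained unresolved; Arunachaleswaran et al. (2025) restate the problem for general polytope games. We answer it with axioms that mention no protocol for the mediator.

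Each player chooses a point in a polytope, and payoffs are affine in each player's choice. This covers Bayesian games and the sequence form of extensive-form games. Two distributions over strategy profiles count as the same correlated strategy if no payoff function distinguishes them. In a Bayesian game, this means that they induce the same distribution of actions given types. A solution concept selects a set of correlated strategies in every game.

*Consistency* says that a correlated strategy selected under two payoff functions remains selected when a lottery decides between them. *Consequentialism* says that strategies which merely duplicate existing ones do not affect the solution. *Rationality* says that a player never takes an initial option if another option is strictly better whatever happens afterwards. We also ask that solution sets be nonempty, convex, and upper hemi-continuous in payoffs.

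Exactly one solution concept has these properties (Theorem 1). It is *linear correlated equilibrium*, in which no player gains by applying an affine map to her recommended strategy. This notion was introduced because it can be learned and computed efficiently, and it is usually regarded as a relaxation of normal-form correlated equilibrium. Our result gives it a foundation that is independent of computation. In particular, normal-form correlated equilibrium violates consistency, and extensive-form correlated equilibrium violates rationality.

If only Bayesian games are admitted, the same axioms leave a range of solution concepts, and we determine both of its ends (Theorem 2). Adding that identical types fare equally well restores uniqueness (Theorem 3). The remaining concept imposes the truth-telling constraints of communication equilibrium, although types are never reported in our model.

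## 2 Related Work

The closest work is Brandl (2026), who characterizes correlated equilibrium in normal-form games by totality, continuity, convex-valuedness, consistency, consequentialism, and rationality. Brandl and Brandt (2024) characterize Nash equilibrium by versions of the last three axioms. Our axioms adapt theirs to strategy polytopes. We also use two techniques from these papers: averaging over duplicates to reach games solvable by dominance (Appendix B), and adding an auxiliary game to create a dominated action (Appendix D). The notions that we separate all coincide in normal-form games, so those results do not decide among them. Conversely, our axioms range over a larger domain, so our theorems do not imply theirs.

Other axiomatizations concern independent strategies. Peleg and Tijs (1996) vary the set of players, van Heumen et al. (1996) extend this approach to Bayesian equilibrium, and Sandomirskiy et al. (2025) consider games played in parallel. We know of no earlier axiomatic selection among the extensions of correlated equilibrium.

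For Bayesian games, these extensions include communication equilibrium (Myerson, 1982; Forges, 1986), strategic-form and agent-normal-form correlated equilibrium (Forges, 1993, 2006), and Bayes correlated equilibrium (Bergemann and Morris, 2016). Forges (1993) supports the agent-normal-form notion by an epistemic argument. Von Stengel and Forges (2008) define extensive-form correlated equilibrium.

Linear deviations come from online learning (Gordon et al., 2008). Farina and Pipis (2023) study the resulting equilibria in extensive-form games, Zhang et al. (2024) describe a mediator that implements them, and Daskalakis et al. (2025) compute them in general convex games. Fujii (2023) relates linear deviations in Bayesian games to misreporting types. Arunachaleswaran et al. (2025) use non-manipulability of learning to motivate a finer notion, profile correlated equilibrium. Example 1 shows that it also violates consistency.

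## 3 Preliminaries

Fix the players $N=\{1,\dots,n\}$, where $n\ge2$. Player $i$'s strategy set $X_i$ is a nonempty polytope, whose vertices are her pure strategies. A function on $X=X_1\times\dots\times X_n$ is *multi-affine* if it is affine in each $x_i$ separately. A *game* on $X$ is a multi-affine map $G\colon X\to\mathbb R^n$. Strategy sets are described up to affine isomorphism.

The *join* of two polytopes is
$$Y\oplus Z=\{(\lambda,\lambda y,(1-\lambda)z):\lambda\in[0,1],\ y\in Y,\ z\in Z\}.$$
It describes a player who first chooses between $Y$ and $Z$ and then chooses within. An affine map on $Y\oplus Z$ is the same as a pair of affine maps on its faces $Y$ and $Z$. We write $\omega_Y$ for the affine function that is $1$ on $Y$ and $0$ on $Z$.

We consider three domains.

- In *polytope games*, the strategy sets are arbitrary polytopes.
- In *tree-form games*, they are built from points by joins (decisions) and products (observations). These games are the sequence forms of finite extensive-form games with perfect recall (von Stengel, 1996).
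- In *Bayesian games*, $X_i=\prod_{t\in T_i}\Delta(A_t)$, where the finite type set $T_i$ and the finite action sets $A_t$ may vary, and $G$ gives the ex ante payoffs. We write $x_t$ for the mixed action of type $t$ and $x_a$ for the probability of action $a$.

In the Bayesian domain, the *factors* of $X_i$ are the simplices $\Delta(A_t)$. In the other two domains, the only factor of $X_i$ is $X_i$ itself.

Two finitely supported distributions on $X$ are equivalent if they give every multi-affine function $h$ the same expectation. A *correlated strategy* $p$ is an equivalence class, its members *represent* it, and $p[h]$ is the common expectation. The correlated strategies on $X$ form a polytope, and each profile $x\in X$ is one of them. A tuple $r=(r_i)_{i\in N}$ of affine maps sends $p$ to the correlated strategy $r_*p$ with $r_*p[h]=p[h\circ r]$.

A *solution concept* $f$ on a domain assigns a set of correlated strategies to each game in the domain. It is *total* if these sets are nonempty, *convex-valued* if they are convex, and *continuous* if its graph is closed for each fixed $X$.

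A *deviation* of player $i$ is an affine map $\phi\colon X_i\to X_i$. Its gain for a multi-affine function $h$ is
$$\Gamma_p(h,\phi)=p\big[h(\phi(x_i),x_{-i})-h(x)\big].$$
We call $p$ a *linear correlated equilibrium* of $G$ if $\Gamma_p(G_i,\phi)\le0$ for every player $i$ and every deviation $\phi$. It is a *normal-form correlated equilibrium* if some distribution on pure profiles that represents it is a correlated equilibrium of the normal form.

In a Bayesian game, let $\phi_{ab}$ be the deviation that moves all probability from action $a$ to an action $b$ of the same type. We call $p$ an *agent-normal-form correlated equilibrium* if no $\phi_{ab}$ has positive gain. The three solution concepts are denoted by $\mathit{LCE}$, $\mathit{NFCE}$, and $\mathit{ACE}$.

On Bayesian games, $\mathit{LCE}$ consists of the elements of $\mathit{ACE}$ that are communication equilibria (Fujii, 2023; see Lemma 1). That is, no type gains by obtaining the recommendation of any one type and then acting on it as she likes.

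## 4 The axioms

**Definition 1 (Consistency).** For all games $G,G'$ on $X$ and all $\lambda\in[0,1]$,
$$f(G)\cap f(G')\subseteq f(\lambda G+(1-\lambda)G').$$

This is a sure-thing principle for uncertain payoffs. Correlated equilibrium satisfies it in normal-form games, but its most direct extension does not.

**Example 1.** Player 1 has three types with actions $0$ and $1$. Player 2 has payoff zero and chooses $y\in\{00,01,10,11,*\}$. Player 1 receives $x_3\,g(y)$, where $x_3$ is the probability that type 3 plays $1$.

| | $00$ or $11$ | $01$ or $10$ | $*$ |
|---|---|---|---|
| $g'$ | $1$ | $0$ | $-1$ |
| $g''$ | $0$ | $-1$ | $1$ |

Under $p$, the action $*$ has probability $1/3$ and each other action has probability $1/6$. Type 3 plays $0$. Types 1 and 2 play the two digits of $y$, and after $*$ each of them plays a fair coin.

The joint distribution of these coins does not affect $p$. Equal coins show that $p\in\mathit{NFCE}$ for $g'$, and opposite coins show this for $g''$. For $(g'+g'')/2$, however, the plan $(1,1,0)$ is recommended whenever $y=11$, and otherwise only if $y=*$. Switching from this plan to $(1,1,1)$ is therefore profitable in every representation. Since player 2 is indifferent, the example applies equally to profile correlated equilibrium.

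A game $G$ on $X$ is a *blow-up* of a game $G'$ on $X'$ via $r$ if $G=G'\circ r$ and each $r_i\colon X_i\to X_i'$ is affine and has an affine right inverse. Thus $X_i$ contains a copy of $X_i'$, and each of its strategies duplicates a strategy in $X'_i$. Examples are duplicating a pure or mixed strategy, and adding a type whose action affects no payoff.

**Definition 2 (Consequentialism).** Whenever $G$ is a blow-up of $G'$ via $r$:

1. a profile $x$ is in $f(G)$ if and only if $r(x)\in f(G')$;
2. for each tuple $\iota$ of affine right inverses of the $r_i$, a correlated strategy $p$ is in $f(G')$ if and only if $\iota_*p\in f(G)$.

The first part is the invariance of Kohlberg and Mertens (1986) for independent strategies. The second part covers correlated strategies in which the choice among duplicates carries no new information. On simplices, it says that an action's probability may be split among its duplicates in fixed proportions.

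If a factor of $X_i$ is a join $Y\oplus Z$, then $Y$ is an *option* of player $i$. It is *dominated* if there is an affine map $\theta\colon Y\to Z$, taking vertices to vertices, such that replacing any $y\in Y$ by $\theta(y)$ strictly raises $G_i$, whatever the other coordinates of the profile are.

**Definition 3 (Rationality).** If $p\in f(G)$ and $Y$ is a dominated option, then $p[\omega_Y]=0$.

In Bayesian games, this says that no type plays an action that is strictly dominated by another pure action. In tree-form games, it excludes a first move if each plan following it is beaten by a corresponding plan after another move.

Extensive-form correlated equilibrium violates rationality. Suppose player 1 chooses $L$ or $R$ and then guesses a fair coin tossed by an indifferent player 2. A correct guess pays $1$, and $R$ pays a bonus of $1/4$. The option $L$ is dominated, but a mediator can enforce it by revealing the coin only after $L$.

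We refer to totality, continuity, convex-valuedness, consistency, consequentialism, and rationality as the *basic axioms*.

One further axiom concerns Bayesian games only. Two types $t,t'$ of player $i$ are *identical* if, for some identification of $A_t$ with $A_{t'}$,
$$G_i(x)=U(x_t,x_{-i})+U(x_{t'},x_{-i})+R(x),$$
where $U$ is multi-affine and $R$ depends on neither $x_t$ nor $x_{t'}$.

**Definition 4 (Equal treatment).** If $t$ and $t'$ are identical and $p\in f(G)$, then $p[U(x_t,x_{-i})]=p[U(x_{t'},x_{-i})]$.

## 5 Results

**Theorem 1.** *On polytope games, and also on tree-form games, $\mathit{LCE}$ is the only solution concept that satisfies the basic axioms.*

The theorem excludes all refinements of $\mathit{LCE}$, including $\mathit{NFCE}$, as well as all coarsenings. The first exclusion has a simple source. A solution concept that contains Nash equilibrium and is continuous, convex-valued, consistent, and consequentialist already contains every linear correlated equilibrium (Proposition 2).

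In the tree-form domain, a player may make a decision before she learns her type. Without such games, the axioms have less force.

**Theorem 2.** *On Bayesian games, every solution concept $f$ that satisfies the basic axioms obeys $\mathit{LCE}\subseteq f\subseteq\mathit{ACE}$. Both $\mathit{LCE}$ and $\mathit{ACE}$ satisfy the basic axioms.*

The two bounds differ. Let two identical types be paid for guessing a fair coin tossed by an indifferent opponent. Recommending the outcome to one type and an independent toss to the other is in $\mathit{ACE}$ but not in $\mathit{LCE}$. Ruling out such unequal treatment closes the gap entirely.

**Theorem 3.** *On Bayesian games, $\mathit{LCE}$ is the only solution concept that satisfies the basic axioms and equal treatment.*

## 6 Proof outlines

Let $f$ satisfy the basic axioms. We first show that $f$ selects every Nash equilibrium (Appendix B). After adding duplicates, the equilibrium is pure. A small perturbation of the game is then an average of games in which dominance forces this profile.

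The main step passes from Nash equilibrium to $\mathit{LCE}$ (Appendix C). It exploits that one correlated strategy has many representations. We give the opponents of player $i$ payoff-irrelevant coordinates, which jointly encode an affine function on $X_i$. Random signs hide this function from every proper subset of the opponents, as in additive secret sharing. In one representation, the encoded function is player $i$'s actual payoff. In another, it is a function that her recommendation maximizes. The inequalities defining $\mathit{LCE}$ are what allows both to represent the same correlated strategy, up to a vanishing perturbation of the equilibrium. Each representation is supported on Nash equilibria of a suitable game, and consistency combines these games.

For the converse (Appendices D and E), suppose that a selected correlated strategy admits a profitable deviation. We mix it with Nash equilibria in which an opponent's strategy reveals player $i$'s recommendation. Rewarding agreement with this signal, in the spirit of Crémer and McLean (1988), deters almost all deviations. This lets us add a game that keeps the correlated strategy selected and either makes one of its options dominated or makes two unequally treated types identical.

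## 7 Discussion

**Remark 1 (Independence of the axioms).** Each of the following solution concepts satisfies all axioms of Theorem 1 but one.

- *Totality:* select nothing.
- *Convex-valuedness:* select the Nash equilibria.
- *Consistency:* select $\mathit{NFCE}$.
- *Consequentialism:* select all correlated strategies in which each player's expected strategy is a best reply to opponents who randomize uniformly over their vertices. This adapts an example of Brandl (2026).
- *Rationality:* select everything.

We do not know whether continuity can be dropped.

**Remark 2 (Dominated plans).** Rationality cannot be strengthened to exclude every strictly dominated pure strategy. Let an indifferent player 2 choose $y\in\{0,1\}^2$. Let player 1 choose $x\in[0,1]^2$ and receive $g(y_1,y_2)x_1+g(y_2,y_1)x_2$, where
$$g(1,0)=1,\qquad g(0,1)=-2,\qquad g(0,0)=g(1,1)=-1.$$
Let $y$ be uniform and $x=y$. Replacing $x_1$ by any of $0$, $1$, $x_2$, $1-x_1$, $1-x_2$ is unprofitable, and symmetrically for $x_2$. By Lemma 1, this is a linear correlated equilibrium, so the basic axioms force its selection. Yet every representation plays $(1,1)$, which is strictly dominated by $(0,0)$.

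**Remark 3 (Scope).** Two modeling choices matter. First, we identify distributions that no payoff function distinguishes. In Bayesian games, this is the usual passage to decision rules. In extensive-form games, it retains more than the distribution over terminal nodes. If representations were kept apart, normal-form correlated equilibrium would be consistent. Second, correlated strategies are mixtures of strategy profiles. Mediators who make one player's action depend on another player's type are therefore outside the model.

# Appendix

## A Preliminaries

We use without comment that consistency extends to finite convex combinations, and that an affine function on a product is a sum of affine functions on its components. All strategy sets constructed below belong to the domain under consideration.

**Lemma 1 (Products of simplices).** *Let $P=\prod_t\Delta(A_t)$.*

1. *Every nonnegative affine function on $P$ is a nonnegative combination of the coordinates $x_a$.*
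2. *If $a\in A_t$, $|A_t|\ge2$, and $h$ is affine with $0\le h\le x_a$, then $h$ is a multiple of $x_a$.*
3. *Every affine map $P\to\Delta(B)$ is a convex combination of maps $x\mapsto\delta(x_t)$, where $t$ is a type and $\delta\colon A_t\to B$ is extended linearly.*

*Proof.* For (1), write the function as its minimum plus a sum of affine functions of the $x_t$ with minimum zero. Then use $1=\sum_{a\in A_t}x_a$. For (2), note that $h$ vanishes on the facet $\{x_a=0\}$.

For (3), write the $b$-th coordinate of the map as $\sum_a\rho_{ba}x_a$ with $\rho\ge0$. The coordinates sum to one, so $\sum_b\rho_{ba}$ has the same value $w_t$ for all $a\in A_t$, and $\sum_tw_t=1$. If $w_t>0$, the block $(\rho_{ba}/w_t)_{b\in B,\,a\in A_t}$ is a stochastic matrix and hence a convex combination of deterministic ones. ∎

## B Nash equilibria

**Lemma 2 (Dilution).** *Let $f$ satisfy consistency and consequentialism. Let $F$ be a possible factor in the domain, and suppose that $F\oplus\{o\}$ is a factor of some player in $G$. Let $x\in f(G)$ be a profile whose coordinate in this factor is $o$. For $m\in\mathbb N$, let $c_m$ send that coordinate $u$ to $o+(u-o)/m$ and fix all other coordinates. Then $x\in f(G\circ c_m)$.*

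*Proof.* Replace the factor by $F^1\oplus\dots\oplus F^m\oplus\{o\}$, where the $F^\ell$ are copies of $F$, and regard $x$ as a profile on the new strategy sets. Let $r^\ell$ identify $F^\ell$ with $F$ and send the other copies to $o$. Let $r$ identify every copy with $F$. These maps fix $o$ and all other coordinates, and they have affine right inverses.

Consequentialism gives $x\in f(G\circ r^\ell)$ for each $\ell$. We have $\frac1m\sum_\ell r^\ell=c_m\circ r$, and only one player's strategy is affected. Hence the average of the games $G\circ r^\ell$ is $G\circ c_m\circ r$. Consistency gives $x\in f(G\circ c_m\circ r)$, and consequentialism gives the claim. ∎

**Proposition 1 (Nash equilibria).** *On each of the three domains, a solution concept $f$ that satisfies the basic axioms selects every Nash equilibrium.*

*Proof.* Let $x^*$ be a Nash equilibrium of $G$. Replace each factor $F$ of each player by $F\oplus\{o_F\}$. Let $r$ be the identity on $F$ and send $o_F$ to the $F$-coordinate of $x^*$. The profile $o$ of all new points is a Nash equilibrium of $\tilde G=G\circ r$, and $r(o)=x^*$. By consequentialism, it suffices to show that $o\in f(\tilde G)$.

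Let $w_j(x_j)$ be the sum, over player $j$'s factors, of the weights on the new points. For $\varepsilon>0$ and $j\in N$, define a game $G^j$ by
$$G^j_j=n\tilde G_j+\varepsilon w_j,\qquad G^j_l=\varepsilon w_l\quad\text{for } l\ne j.$$
The average of these games is $\tilde G+\varepsilon w$. By consistency and continuity, it suffices to show that $o\in f(G^j)$ for each $j$.

By totality, there is $p\in f(G^j)$. For $l\ne j$, each old factor $F$ of player $l$ is an option that is dominated via the constant map to $o_F$. By rationality, every representation of $p$ has $x_{-j}=o_{-j}$. So $p$ is a profile $(x_j,o_{-j})$.

Apply Lemma 2 successively to all factors of all players $l\neq j$, with the same $m$. This gives $p\in f(G^{j,m})$ for games in which player $j$'s payoff converges uniformly to $G^j_j(\cdot,o_{-j})$ as $m\to\infty$.

The strategy $o_j$ is a best reply to $o_{-j}$ in $\tilde G$. Hence moving one coordinate from a point of $F$ to $o_F$ raises $G^j_j(\cdot,o_{-j})$ by at least $\varepsilon$. For large $m$, every old factor of player $j$ is therefore dominated in $G^{j,m}$. Rationality gives $p=o$. ∎

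## C From Nash equilibria to linear correlated equilibria

Fix a player $i$. Let $V$ be the vertex set of $X_i$ and $L$ the vector space of affine functions on $X_i$. We embed $X_i$ in the dual space $L^*$ by evaluation, and write $g(x_{-i})=G_i(\cdot,x_{-i})\in L$.

The next lemma is a dual form of a standard fact about cross-positive matrices on polyhedral cones (Schneider and Vidyasagar, 1970).

**Lemma 3 (Dual form of the incentive constraints).** *Suppose that $\Gamma_p(G_i,\phi)\le0$ for all deviations $\phi$ of player $i$. Then there are functions $a_v\in L$, for $v\in V$, such that $a_v$ is maximized over $X_i$ at $v$ and*
$$M:=p[x_i\otimes g(x_{-i})]=\sum_{v\in V}v\otimes a_v .$$

*Proof.* The sums on the right form a finitely generated convex cone in $L^*\otimes L$. Every linear functional on this space has the form $\langle x\otimes a,D\rangle=a(Dx)$ for a linear map $D\colon L^*\to L^*$.

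Suppose that $M$ is not in the cone. Then there is $D$ with $\langle M,D\rangle>0$ and $a(Dv)\le0$ whenever $v\in V$ and $a$ is maximized at $v$. By Farkas' lemma, $Dv$ lies in the cone spanned by $X_i-v$. For small $\eta>0$, we thus have $v+\eta Dv\in X_i$ for all $v\in V$. So $\mathrm{id}+\eta D$ is a deviation. Its gain is $\eta\langle M,D\rangle>0$, a contradiction. ∎

**Proposition 2 (Containment of $\mathit{LCE}$).** *On each of the three domains, let $f$ be continuous, convex-valued, consistent, and consequentialist. If $f$ selects every Nash equilibrium, then $\mathit{LCE}\subseteq f$.*

*Proof.* Let $p\in\mathit{LCE}(G)$. Write $J_i(h)$ for the game in which player $i$ has payoff $h$ and all others have payoff zero. The game $G$ is the average of the games $J_i(nG_i)$, and $p$ is a linear correlated equilibrium of each of them. By consistency, we may assume that $G=J_i(G_i)$ for a fixed $i$, and we abbreviate $J=J_i$. Take $M$ and the $a_v$ from Lemma 3.

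*Step 1: the blow-up.* Fix a player $k\ne i$ and a profile $x^0_{-i}$. Identify $L$ with $\mathbb R^d$ by choosing a basis. Player $k$ now chooses
$$(x_k,s,z)\in X_k\times[0,1]\times[-1,1]^d,$$
and we regard $z$ as an element of $L$. Each $j\notin\{i,k\}$ chooses $(x_j,\xi_j)\in X_j\times[-1,1]$. Put $\xi=\prod_{j\notin\{i,k\}}\xi_j$, with $\xi=1$ if $n=2$.

Let $p^0$ be the extension of $p$ in which all new coordinates are zero. By consequentialism, it suffices to show that $p^0\in f(J(G_i))$, where $G_i$ ignores the new coordinates.

*Step 2: two representations.* Fix $\varepsilon\in(0,1)$ and a representation $\mu$ of $p$. Define random variables $x$, $s$, and $Z^1,Z^2\in L$ as follows.

- With probability $1-\varepsilon$, draw $x$ from $\mu$, and set $s=0$, $Z^1=g(x_{-i})$, and $Z^2=0$.
- With probability $\varepsilon$, draw $v$ uniformly from $V$, and set $x=(v,x^0_{-i})$, $s=1$, $Z^1=0$, and $Z^2=\frac{(1-\varepsilon)|V|}{\varepsilon}a_v$.

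Then
$$\mathbb E[x_i\otimes Z^1]=(1-\varepsilon)M=\mathbb E[x_i\otimes Z^2].\tag{1}$$
Let $R>0$ bound the absolute values of all coordinates of $Z^1$ and $Z^2$. Draw the $\xi_j$ as uniform signs, independent of each other and of the variables above. For $\ell\in\{1,2\}$, let $\mu^\ell$ be the distribution of the profile with coordinates $x$, $s$, $(\xi_j)$, and $z=\xi Z^\ell/R$.

We claim that $\mu^1$ and $\mu^2$ are equivalent. The multi-affine functions are spanned by products with one term for each player. Player $i$'s term is some $c\in L$. Player $k$'s term is either an affine function of $(x_k,s)$ or a coordinate $z_m$. Each other player's term is either an affine function of $x_j$ or $\xi_j$.

A product that does not involve $z$ has the same distribution under $\mu^1$ and $\mu^2$. A product that involves $z_m$ has expectation zero unless every $j\notin\{i,k\}$ contributes $\xi_j$, because otherwise an independent sign appears exactly once. In the remaining case, its expectation is $\mathbb E[c(x_i)Z^\ell_m]/R$. By (1), this does not depend on $\ell$, which proves the claim.

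Let $q_{\varepsilon,R}$ be the correlated strategy represented by $\mu^1$ and $\mu^2$. Products that involve $z$ have expectation $O(1/R)$ for fixed $\varepsilon$. Products that involve some $\xi_j$ but not $z$ have expectation zero. Hence $q_{\varepsilon,R}\to p^0$ when first $R\to\infty$ and then $\varepsilon\to0$.

*Step 3: the decomposition.* Define the multi-affine functions
$$h_1=G_i(x)-s\,G_i(x_i,x^0_{-i}),\qquad h_2=R\,\xi\,z(x_i).$$
Fix the opponents' strategies at a profile in the support of $\mu^\ell$, and view these as functions of $x_i$. Then $h_1=Z^1$ and $h_2=Z^\ell$.

Under $\mu^1$, the function $h_1-h_2$ is thus zero for every choice of player $i$. Under $\mu^2$, her strategy maximizes $h_2$. So $\mu^1$ is supported on Nash equilibria of $J(4h_1-4h_2)$, and $\mu^2$ is supported on Nash equilibria of $J(4h_2)$.

By convex-valuedness, $f$ selects $q_{\varepsilon,R}$ in both games. By consistency, it selects $q_{\varepsilon,R}$ in their average $J(2h_1)$. This game depends on neither $\varepsilon$ nor $R$, so continuity gives $p^0\in f(J(2h_1))$.

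Finally, every profile with $s=0$ is a Nash equilibrium of $J(2s\,G_i(x_i,x^0_{-i}))$. So $f$ selects $p^0$ in this game as well. The average of this game and $J(2h_1)$ is $J(G_i)$, and consistency completes the proof. ∎

## D $f=\mathit{LCE}$

**Lemma 4 ($\mathit{LCE}$ satisfies the axioms).** *On each domain, $\mathit{LCE}$ satisfies the basic axioms. On Bayesian games, it satisfies equal treatment.*

*Proof.* A profile is in $\mathit{LCE}$ if and only if it is a Nash equilibrium, since constant maps are deviations. This gives totality by Nash's theorem, and it gives the first part of consequentialism because each $r_i$ is surjective. Gains are bilinear in $(G,p)$, which gives continuity, convex-valuedness, and consistency.

For the second part of consequentialism, compare $p$ in $G'$ with $\iota_*p$ in $G$. A deviation $\phi$ in $G$ has the same gain as $r_i\phi\iota_i$ in $G'$. A deviation $\phi'$ in $G'$ has the same gain as $\iota_i\phi'r_i$ in $G$.

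If $Y$ is dominated via $\theta$, extend $\theta$ by the identity to a deviation. By compactness, its gain is at least $c\,p[\omega_Y]$ for some $c>0$, which proves rationality. Equal treatment holds because each of two identical types can copy the other. ∎

From now on, $f$ satisfies the basic axioms. By Propositions 1 and 2, $\mathit{LCE}\subseteq f$.

**Lemma 5 (Revealing the recommendation).** *Let $p\in f(G)$, let $i\ne k$ be players, and let $V$ be a nonempty set of vertices of $X_i$. For $v\in V$, let $y^v\in X_{-i}$ be a Nash equilibrium of the game among the other players when $x_i=v$. Replace $X_k$ by $X_k\times\Delta(V\cup\{0\})$, with new coordinate $z$ and new vertices $e_v$ and $e_0$. Let $p^0$ extend $p$ by $z=e_0$, and define*
$$\bar G_i=\tfrac12\Big(G_i(x)-\sum_{v\in V}z_vG_i(x_i,y^v)\Big),\qquad \bar G_j=\tfrac12G_j(x)\quad\text{for } j\ne i,$$
$$\bar p=\tfrac12p^0+\frac1{2|V|}\sum_{v\in V}(v,y^v,e_v).$$
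*Then $\bar p\in f(\bar G)$, and $\Gamma_{\bar p}(\bar G_i,\phi)=\frac14\Gamma_p(G_i,\phi)$ for every deviation $\phi$ of player $i$.*

*Proof.* By consequentialism, $f$ selects $p^0$ in the blow-up of $G$ that ignores $z$. It also selects $p^0$ in $J_i(-\sum_vz_vG_i(x_i,y^v))$, where every profile with $z=e_0$ is a Nash equilibrium. Consistency gives $p^0\in f(\bar G)$.

Against $(y^v,e_v)$, all strategies of player $i$ yield zero in $\bar G$. The other players' payoffs do not depend on $z$. So $(v,y^v,e_v)$ is a Nash equilibrium of $\bar G$, and convex-valuedness gives $\bar p\in f(\bar G)$. These profiles contribute nothing to any gain of player $i$, which yields the formula. ∎

**Lemma 6 (Profitable deviations create dominated options).** *Let $p\in f(G)$ and $i\in N$. Then $\Gamma_p(G_i,\phi)\le0$ in each of the following cases.*

(a) *The domain is that of polytope games or tree-form games, $X_i=P\times[0,1]$ for a polytope $P$ that is not a point, and $\phi$ is any deviation.*

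(b) *The domain is that of Bayesian games, and $\phi=\phi_{ab}$ for distinct actions $a,b$ of one type.*

*Proof.* Suppose that the gain is positive. Apply Lemma 5 with $V$ the set of all vertices of $X_i$. From here on, $x_{-i}$ includes the coordinate $z$.

For each $v\in V$, choose an affine function $b_v$ on $X_i$ whose unique maximizer is $v$, and put $B=\sum_vz_vb_v(x_i)$. For every deviation $\chi\neq\mathrm{id}$,
$$\Gamma_{\bar p}(B,\chi)=\frac1{2|V|}\sum_{v\in V}\big(b_v(\chi(v))-b_v(v)\big)<0.\tag{2}$$

Let $Y=X_i$ and $\omega_Y=1$ in case (a), and let $Y=\{a\}$ and $\omega_Y=x_a$ in case (b). Choose $\gamma>0$ so small that
$$H=\bar G_i(\phi(x_i),x_{-i})-\bar G_i(x)-\gamma\,\omega_Y(x_i)$$
satisfies $\bar p[H]\ge0$. In case (b), $H$ is the product of $x_a$ and a multi-affine function of $x_{-i}$, and the positive gain implies $\bar p[x_a]>0$. Thus $\bar p[\omega_Y]>0$ in both cases.

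Let $X_i^+$ arise from $X_i$ by joining a copy $Y'$ of $Y$ to the factor that contains $Y$. Define two affine maps $m,r\colon X_i^+\to X_i$ that are the identity on $X_i$. The map $m$ sends the copy of $y\in Y$ to $y$. The map $r$ sends it to $\phi(y)$ in case (a) and to $b$ in case (b).

We regard $\bar p$ as a correlated strategy on the enlarged strategy sets. Consequentialism gives $\bar p\in f(\bar G\circ r)$. Extend $H$ to $X_i^+$ by letting it vanish on $Y'$; in case (b), this means keeping the same formula in $x_a$. For $K>0$, put
$$\hat G=J_i(H+K\,B\circ m).$$

*Claim: $\bar p\in\mathit{LCE}(\hat G)$ for large $K$.*

The gain of a deviation depends only on its restriction $\psi\colon X_i\to X_i^+$, and it is affine in $\psi$. The affine maps from $X_i$ to $X_i^+$ form a polytope, so it suffices to consider its finitely many vertices. By (2), those with $m\circ\psi\ne\mathrm{id}$ are unprofitable for large $K$.

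Now let $m\circ\psi=\mathrm{id}$. We show that $H(\psi(x_i),x_{-i})=\lambda H(x)$ for a constant $\lambda\in[0,1]$. The gain is then $(\lambda-1)\bar p[H]\le0$, which proves the claim.

In case (b), the $a$-coordinate of $\psi(x_i)$ lies between $0$ and $x_a$. By Lemma 1, it equals $\lambda x_a$ for a constant $\lambda$.

In case (a), each vertex $u$ of $X_i$ is extreme, so $\psi(u)=\lambda_uu+(1-\lambda_u)u'$, where $u'$ is the copy of $u$ and $\lambda_u\in[0,1]$. Let $c$ be an affine function on $X_i$, extended by zero on $Y'$. Then $c\circ\psi$ is affine and takes the value $\lambda_uc(u)$ at $u$. For distinct vertices $v,w$ of $P$, the pairs $(v,0),(w,1)$ and $(v,1),(w,0)$ have the same midpoint. Therefore
$$\lambda_{(v,0)}c(v,0)+\lambda_{(w,1)}c(w,1)=\lambda_{(v,1)}c(v,1)+\lambda_{(w,0)}c(w,0).$$
Taking for $c$ the last coordinate gives $\lambda_{(w,1)}=\lambda_{(v,1)}$. Taking one minus the last coordinate gives $\lambda_{(v,0)}=\lambda_{(w,0)}$. Taking a function of the $P$-coordinate that is $1$ at $v$ and $0$ at $w$ gives $\lambda_{(v,0)}=\lambda_{(v,1)}$. So all $\lambda_u$ have a common value $\lambda$, and $c\circ\psi=\lambda c$ for every $c$. Applying this to $c=H(\cdot,x_{-i})$ finishes the proof of the claim.

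Since $\mathit{LCE}\subseteq f$, the claim and consistency give $\bar p\in f(\frac12\bar G\circ r+\frac12\hat G)$. When player $i$ uses a point of $Y$, twice her payoff in this game is
$$\bar G_i(\phi(x_i),x_{-i})-\gamma+KB(x).$$
When she uses its copy in $Y'$ instead, twice her payoff is the same expression without $-\gamma$. Hence $Y$ is dominated. As $\bar p[\omega_Y]>0$, this contradicts rationality. ∎

*Proof of Theorem 1.* By Lemma 4 and Propositions 1 and 2, it remains to show that $f\subseteq\mathit{LCE}$. Let $p\in f(G)$, and let $\phi$ be a deviation of player $i$. If $X_i$ is a point, the gain is zero.

Otherwise, replace $X_i$ by $X_i\times[0,1]$, let payoffs ignore the new coordinate, and extend $p$ by setting that coordinate to zero. The extension is selected by consequentialism. The deviation $\phi\times\mathrm{id}$ has the same gain as $\phi$, and this gain is nonpositive by Lemma 6(a). ∎

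## E Bayesian games

**Lemma 7 ($\mathit{ACE}$ satisfies the axioms).** *On Bayesian games, $\mathit{ACE}$ satisfies the basic axioms.*

*Proof.* All properties except the second part of consequentialism follow as in Lemma 4, using the deviations $\phi_{ab}$.

Let $G=G'\circ r$ and $r\circ\iota=\mathrm{id}$. Fix a player and omit her index. Ignore the types in $G'$ that have only one action. Write $\Gamma_{ab}$ for the gain of $\phi_{ab}$ at $\iota_*p$ in $G$, and $\Gamma'_{a'b'}$ for the gain of $\phi_{a'b'}$ at $p$ in $G'$.

By Lemma 1, the coordinates of $r$ have the form $r_{a'}(x)=\sum_a\rho_{a'a}x_a$ with $\rho\ge0$. For types $t$ in $G$ and $t'$ in $G'$, the sum $w_{t't}=\sum_{a'\in A_{t'}}\rho_{a'a}$ is the same for all $a\in A_t$, and $\sum_tw_{t't}=1$. Say that $t$ *serves* $t'$ if $w_{t't}>0$. If $t$ serves no type, then $\Gamma_{ab}=0$ for all $a,b\in A_t$.

We have $x'_{a'}=\sum_a\rho_{a'a}\iota_a(x')$. By Lemma 1, $\iota_a$ is therefore a multiple of $x'_{a'}$ whenever $\rho_{a'a}>0$.

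Suppose that $t$ serves $t'$. Then each $a\in A_t$ has $\iota_a=c_ax'_{\pi(a)}$ for some $\pi(a)\in A_{t'}$ and $c_a\ge0$. Since $\sum_{a\in A_t}\iota_a=1$, each $a'\in A_{t'}$ equals $\pi(a)$ for some $a$ with $c_a>0$. In particular, $t$ serves no other type. Moreover, if $c_a>0$, then the only nonzero entry of $\rho_{\cdot a}$ is $\rho_{\pi(a)a}=w_{t't}$.

For $a,b\in A_t$, it follows that
$$r(\phi_{ab}(\iota(x')))-x'=c_ax'_{\pi(a)}\sum_{b'\in A_{t'}}\rho_{b'b}\,(e_{b'}-e_{\pi(a)}),$$
where $e_{b'}$ is the unit vector of action $b'$. Hence
$$\Gamma_{ab}=c_a\sum_{b'\in A_{t'}}\rho_{b'b}\,\Gamma'_{\pi(a)b'}.$$
So $p\in\mathit{ACE}(G')$ implies $\iota_*p\in\mathit{ACE}(G)$.

Conversely, let $a',b'\in A_{t'}$. Choose a type $t$ that serves $t'$, and choose $a,b\in A_t$ with $\pi(a)=a'$, $\pi(b)=b'$, and $c_a,c_b>0$. Then $\Gamma_{ab}=c_aw_{t't}\Gamma'_{a'b'}$, which gives the reverse implication. ∎

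*Proof of Theorem 2.* The lower bound follows from Propositions 1 and 2, and the upper bound is Lemma 6(b). Both bounds satisfy the basic axioms by Lemmas 4 and 7. ∎

*Proof of Theorem 3.* By Lemma 4 and Theorem 2, it remains to show that $f\subseteq\mathit{LCE}$ if $f$ also satisfies equal treatment. Suppose that $p\in f(G)$ and that player $i$ has a profitable deviation. Her payoff is a sum over her types. So there are a type $t$ and an affine map $\alpha\colon X_i\to\Delta(A_t)$ such that replacing $x_t$ by $\alpha(x_i)$ is profitable. In particular, $|A_t|\ge2$.

Add a type $t'$ of player $i$ whose action set is a copy of $A_t$ and whose action affects no payoff. Extend $p$ along the right inverse $x_i\mapsto(x_i,\alpha(x_i))$. The extension is selected by consequentialism, and type $t$ now gains by copying $t'$.

Apply Lemma 5, with $V$ the set of vertices at which $t$ and $t'$ take the same action. The payoff $\bar G_i$ does not depend on $x_{t'}$. We can thus write $\bar G_i=U(x_t,x_{-i})+R(x)$, where $R$ depends on neither $x_t$ nor $x_{t'}$. Lemma 5 gives
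$$\eta:=\bar p\,[U(x_{t'},x_{-i})-U(x_t,x_{-i})]>0.$$
For $u\in\Delta(A_t)$, let $B(u,z)=\sum_{v\in V}z_vu(v_t)$, where $v_t$ is the action of $t$ at $v$. Define
$$\hat G=J_i\big(U(x_{t'},x_{-i})+K\,B(x_t,z)+K\,B(x_{t'},z)\big).$$

We show that $\bar p\in\mathit{LCE}(\hat G)$ for large $K$. By Lemma 1, it suffices to consider the finitely many deviations that replace $x_t$ or $x_{t'}$ by $\delta(x_\tau)$, where $\tau$ is a type and $\delta\colon A_\tau\to A_t$.

For uniform $v\in V$, the action $v_t=v_{t'}$ is uniform and independent of the other types' actions. Hence $\bar p[B(x_t,z)]=\bar p[B(x_{t'},z)]=\frac12$. Moreover, $\bar p[B(\delta(x_\tau),z)]<\frac12$ unless $\tau\in\{t,t'\}$ and $\delta$ is the identity.

For large $K$, only two nontrivial deviations remain to be checked. If $t$ copies $t'$, the gain is $0$. If $t'$ copies $t$, the gain is $-\eta$. So $\bar p\in\mathit{LCE}(\hat G)\subseteq f(\hat G)$.

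Consistency now gives $\bar p\in f(\frac12\bar G+\frac12\hat G)$. In this game, $t$ and $t'$ are identical, with common payoff function $\frac12(U+KB)$. Under $\bar p$, type $t'$ receives $\eta/2$ more than type $t$. This contradicts equal treatment. ∎
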